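\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}\newcommand{\RR}{\mathbb R}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\DD}{\mathbb D}\newcommand{\HH}{\mathbb H}\newcommand{\TT}{\mathbb T}
\newcommand{\bA}{\bm A}\newcommand{\bB}{\bm B}\newcommand{\bI}{\bm I}\newcommand{\bN}{\bm N}
\newcommand{\bQ}{\bm Q}\newcommand{\bS}{\bm S}\newcommand{\bY}{\bm Y}\newcommand{\bZ}{\bm Z}
\newcommand{\fm}{\mathfrak m}\newcommand{\fp}{\mathfrak p}\newcommand{\fX}{\mathfrak X}
\newcommand{\sA}{\mathcal A}\newcommand{\sE}{\mathcal E}\newcommand{\sH}{\mathcal H}
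\newcommand{\sK}{\mathcal K}\newcommand{\sL}{\mathcal L}\newcommand{\sQ}{\mathcal Q}
\newcommand{\id}{\mathfrak 1}\newcommand{\lmax}{\lambda_{\max}}
\renewcommand{\Im}{\operatorname{Im}}\renewcommand{\Re}{\operatorname{Re}}

\title{Lehner formulas, semidefinite programming, and algebraic Cauchy transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kunisky (2026) showed that Lehner's formulas for the spectral edge of $\bA_0\otimes\id+\sum_i\bA_i\otimes\fm_i$ are semidefinite programs (SDPs) when the $\fm_i$ are free semicircular or free Rademacher operators. We determine all free families with this property. For two or more nonconstant free variables, an exact finite SDP exists if and only if the Cauchy transform of every $\fm_i$ is an algebraic function. In that case the spectral edge of every self-adjoint noncommutative polynomial in the $\fm_i$ with matrix coefficients is also the value of an SDP, whose size is polynomial and whose data are affine in the coefficients.

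The proof has two parts. The first is a convex Lehner formula valid for arbitrary free sums. The second builds any algebraic law from finite self-similar networks and turns each network into a system of linear matrix inequalities. As a consequence, a positive operator monotone function has a semidefinite representation exactly when it is algebraic.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Lehner formulas and their semidefinite forms}

Let $\mu_1,\dots,\mu_n$ be compactly supported probability measures on $\RR$. Let $\fm_1,\dots,\fm_n$ be freely independent self-adjoint operators with these laws, acting on the free product of the spaces $L^2(\mu_i)$. We use Fraktur letters for operators and bold letters for matrices. The symbol $\lmax$ denotes the top of the spectrum, and $\fX\succ0$ means that $\fX$ is positive and invertible. For Hermitian $d\times d$ matrices $\bA_i$, put
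\[
\Lambda(\bA_0,\dots,\bA_n):=\lmax\Big(\bA_0\otimes\id+\sum_{i=1}^n\bA_i\otimes\fm_i\Big).
\]
Numbers of this kind govern the extreme eigenvalues of structured random matrices and of random lifts of graphs.

Lehner \cite{Leh99} expressed $\Lambda$ as a finite-dimensional optimization when the $\fm_i$ are all semicircular or all Rademacher. Kunisky \cite{Kun26} proved that both values are computed by SDPs. In the semicircular case this follows by taking Schur complements. In the Rademacher case Lehner's objective is not convex, and the SDP is the following.

\begin{theorem}[{\cite[Theorem 1.15]{Kun26}}]\label{thm:rad}
If every $\mu_i$ is uniform on $\{\pm1\}$, then $\Lambda$ is the least $c$ for which there are Hermitian $\bZ,\bY_1,\dots,\bY_n$ with
\[
\bZ\succeq0,\qquad\begin{bmatrix}\bY_i&\bA_i\\ \bA_i&\bY_i+\bZ\end{bmatrix}\succeq0\ \text{ for all }i,\qquad\bA_0+\bZ+\sum_i\bY_i\preceq c\bI.
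\]
\end{theorem}

Further variational formulas are known for models built from semicircular variables. Lehner \cite[Section 5.2]{Leh99} treats quadratic polynomials by linearization, Parmaks{\i}z and van Handel \cite{PvH25} treat extreme singular values, and Montanari and Saeed \cite{MS26} treat block Wishart matrices. Upper bounds of Lehner type under other commutation relations appear in \cite{BKNPW26}. We ask which laws admit an exact SDP, and whether the degree of the operator matters.

\subsection{Main results}

\subsubsection{Arbitrary free sums}

The form of Theorem~\ref{thm:rad} does not depend on the Rademacher law. Let $\sH_i$ be Hilbert spaces with unit vectors $\Omega_i$, and let $\fp_i$ be the projection onto $\Omega_i$. Operators on $\sH_i$ act on the free product of the $(\sH_i,\Omega_i)$ in the usual way.

\begin{theorem}[General Lehner formula]\label{thm:general}
For bounded self-adjoint operators $\fX_i$ on $\CC^d\otimes\sH_i$,
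\[
\lmax\Big(\bA_0\otimes\id+\sum_{i=1}^n\fX_i\Big)=
\left\{\begin{array}{ll}\text{minimum of}&c\\
\text{subject to}&\bZ\succeq0,\\
&\fX_i\preceq\bY_i\otimes\id+\bZ\otimes(\id-\fp_i)\text{ on }\CC^d\otimes\sH_i\text{ for all }i,\\
&\bA_0+\bZ+\sum_i\bY_i\preceq c\bI\end{array}\right\}.
\]
\end{theorem}

This is a convex program in $n+1$ Hermitian $d\times d$ matrices. It is an explicit SDP when the $\sH_i$ are finite-dimensional, and $\sH_i=\CC^2$ recovers Theorem~\ref{thm:rad}. For laws with infinite support the constraints are infinite-dimensional. Our main work is to decide when they can be replaced by finite ones.

\subsubsection{Characterization of semidefinite representability}

Call $\mu$ \emph{algebraic} if its Cauchy transform $g_\mu(s)=\int(s-x)^{-1}d\mu(x)$ satisfies $p(s,g_\mu(s))=0$ for a nonzero polynomial $p$. Examples are the finitely supported, semicircle, arcsine, Marchenko--Pastur and Kesten--McKay laws, free convolutions of these \cite{RE08}, and the law of any self-adjoint polynomial in free semicircular variables \cite{SS15}.

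We use the dimension-free notion of semidefinite representation from \cite{HKM16}.

\begin{definition}
A \emph{free shadow} is a sequence of sets of tuples of Hermitian $d\times d$ matrices, $d\ge1$, of the form
\[
\Big\{(\bm X_j):\ \bm C_0\otimes\bI_d+\sum_j\bm C_j\otimes\bm X_j+\sum_k\bm D_k\otimes\bY_k\succeq0\text{ for some Hermitian }(\bY_k)\Big\},
\]
where the finitely many Hermitian matrices $\bm C_j,\bm D_k$ do not depend on $d$.
\end{definition}

Let $\mathcal W$ be a set of $N$ words in the letters $x_1,\dots,x_n$ that contains all suffixes of its members, including the empty word. We consider self-adjoint polynomials $P=\sum_{w\in\mathcal W}\bm P_w\otimes w$ with $d\times d$ coefficients. Any self-adjoint polynomial has this form with $N$ at most one plus the total length of its monomials.

\begin{theorem}[SDPs for algebraic laws]\label{thm:main}
If every $\mu_i$ is algebraic, then $\{P:P(\fm_1,\dots,\fm_n)\succ0\}$ is a free shadow. Hence $\lmax(P(\fm_1,\dots,\fm_n))$ is the infimum of an SDP whose data are affine in the coefficients of $P$. The SDP has one linear matrix inequality of order $O(dN)$ and, for each $i$, one of order at most $C(\mu_i)dN$. For $\Lambda$, the factor $N$ can be omitted.
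\end{theorem}

Applying this to $P^*P$ and to $(P-\lambda)^2$ shows that extreme singular values, and the distance from any real $\lambda$ to the spectrum, are also computed by SDPs. The hypothesis is necessary already for linear operators with $2\times2$ coefficients.

\begin{theorem}[Necessity]\label{thm:converse}
Suppose that $n\ge2$ and that no $\mu_i$ is a point mass. If $\Lambda$ is a semialgebraic function of real symmetric $2\times2$ matrices $\bA_0,\dots,\bA_n$, then every $\mu_i$ is algebraic.
\end{theorem}

By the Tarski--Seidenberg theorem, the value of an SDP is a semialgebraic function of its data. So \emph{$\Lambda$ has an exact SDP if and only if all the laws are algebraic}. For example, free variables that are uniform on an interval have none. The assumption $n\ge2$ is needed, since for $n=1$ the value of $\Lambda$ depends only on the two ends of the support.

\subsubsection{The underlying result in one variable}

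Let $\sK_k(\mu)$ be the set of pairs $(\bQ,\bZ)$, where $\bQ(x)$ is a polynomial of degree at most $k$ with Hermitian coefficients, such that
\[
\bQ\succ0\text{ on }\operatorname{supp}\mu,\qquad\bZ\succ0,\qquad\int\bQ(x)^{-1}d\mu(x)\prec\bZ^{-1}.
\]

\begin{theorem}\label{thm:one}
If $\mu$ is algebraic, then $\sK_k(\mu)$ is a free shadow for every $k$.
\end{theorem}

\begin{corollary}
Let $f:(0,\infty)\to(0,\infty)$ be operator monotone. Then $\{(\bm X,\bZ):\bm X\succ0,\ 0\prec\bZ\prec f(\bm X)\}$ is a free shadow if and only if $f$ is algebraic.
\end{corollary}
\begin{proof}
Normalize $f(1)=1$. By \cite{KA80}, $1/f(y)=\int(1-x+xy)^{-1}d\mu(x)$ for a probability measure $\mu$ on $[0,1]$. This equals $s\,g_\mu(s)$ at $s=1/(1-y)$, so $\mu$ is algebraic if $f$ is. Take $\bQ(x)=(1-x)\bI+x\bm X$ in Theorem~\ref{thm:one}. The converse is Tarski--Seidenberg with $d=1$.
\end{proof}

Representations for $f(y)=y^\alpha$ with rational $\alpha$ were given in \cite{FS17}, and the case $d=1$ follows from Scheiderer's theorem on curves \cite{Sch18a}. Convexity and semialgebraicity alone do not guarantee a semidefinite representation \cite{Sch18b}.

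\begin{remark}[Earlier ideas used]
The upper bound in Theorem~\ref{thm:general} is the projection argument of \cite[Section 5.2]{Kun26}. The matrices $\bY_i+\bZ$ in the lower bound are values of operator-valued subordination functions \cite{BMS17}. The forms $\sE$ of Section~\ref{sec:networks} are versions of the energies of Cherkaev and Gibiansky \cite{CG94}. Kernel decompositions, their lurking isometries, and the separation argument of Section~\ref{sec:regular} follow Agler \cite{Agl90}. Obtaining geometric means as fixed points of networks goes back to \cite{AMT83}.
\end{remark}

\begin{remark}[Limitations]
Our proof gives no effective bound on $C(\mu)$, and the SDPs have arbitrary real coefficients, so we make no claim about bit complexity. We do not address the conjectures on spiked matrix models in \cite{Kun26}.
\end{remark}

\section{Preliminaries}

\subsection{Linear algebra and free shadows}

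Free shadows are closed under finite intersections, under forgetting variables, and under linear substitutions with scalar coefficients, including the substitution of block matrices. Non-Hermitian variables are handled through their real and imaginary parts. Strict inequalities may be used, since $\bm M\succ0$ if and only if $\left[\begin{smallmatrix}\bm M&\bI\\ \bI&\bm M'\end{smallmatrix}\right]\succeq0$ for some $\bm M'$.

The following form of Finsler's lemma is immediate from the block inversion formula.

\begin{lemma}\label{lem:penalty}
Let $\mathfrak M_\Theta=\left[\begin{smallmatrix}\mathfrak Q&\mathfrak R\\ \mathfrak R^*&\mathfrak S+\Theta\end{smallmatrix}\right]$ be bounded and self-adjoint. If $\mathfrak M_\Theta\succ0$, then $\mathfrak Q\succ0$ and $\mathfrak M_\Theta^{-1}\succeq\mathfrak Q^{-1}\oplus0$. If $\mathfrak Q\succ0$, then $\mathfrak M_{\tau\id}\succ0$ for large $\tau$, and its inverse converges in norm to $\mathfrak Q^{-1}\oplus0$ as $\tau\to\infty$.
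\end{lemma}

\subsection{Functions on the disc}

Write $\DD$, $\TT$ and $\HH$ for the open unit disc, the unit circle and the open upper half-plane. Every holomorphic $G:\DD\to\HH$ has a Herglotz representation
\[
G(z)=\Re G(0)+i\int\frac{e^{i\theta}+z}{e^{i\theta}-z}\,d\nu_G(\theta)
\]
with a nonzero positive measure $\nu_G$. For a matrix $\bS$ with $\|\bS\|<1$, this gives
\begin{equation}\label{eq:poisson}
\Im G(\bS)=\int\bm\Pi_{\bS}\,d\nu_G\succ0,\qquad
\bm\Pi_{\bS}(\theta):=(\bI-e^{-i\theta}\bS)^{-1}(\bI-\bS\bS^*)(\bI-e^{i\theta}\bS^*)^{-1}.
\end{equation}

\begin{lemma}\label{lem:FR}
Let $\bQ$ be a matrix trigonometric polynomial of degree at most $1$ that is positive definite on $\TT$. Then $\bQ=\bm C^*(2\bm\Pi_{\bS})^{-1}\bm C$ with $\bm C$ invertible and $\|\bS\|<1$.
\end{lemma}
\begin{proof}
By the matrix Fej\'er--Riesz theorem \cite{Ros68}, $\bQ=(\bI-e^{-i\theta}\bS_0)^*\bm D(\bI-e^{-i\theta}\bS_0)$, where $\bm D\succ0$ and $\bS_0$ has spectral radius less than $1$. Put $\bm X=\sum_{k\ge0}\bS_0^k\bm D^{-1}\bS_0^{*k}$ and $\bS=\bm X^{-1/2}\bS_0\bm X^{1/2}$. Then $\bI-\bS\bS^*=\bm X^{-1/2}\bm D^{-1}\bm X^{-1/2}\succ0$, and $\bm C=\sqrt2\,\bm X^{-1/2}$ works.
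\end{proof}

We also use Puiseux's theorem. A function that is holomorphic on a half-disc, and satisfies a nontrivial polynomial equation with coefficients analytic at the center, has a convergent expansion there in fractional powers, with finitely many negative exponents. An algebraic function continues analytically through all but finitely many boundary points.

\section{Reduction to one variable}

\subsection{Arbitrary free sums: Proof of Theorem~\ref{thm:general}}

Put $\sH_i^\circ=\Omega_i^\perp$. The free product $\sH$ is the direct sum of $\CC\Omega$ and the spaces of words $\sH_{i_1}^\circ\otimes\dots\otimes\sH_{i_k}^\circ$ with consecutive indices distinct. Operators act at the left end of a word \cite{VDN92}. Let $\fX=\bA_0\otimes\id+\sum_i\fX_i$.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
On $\sH$, the operator $\id-\fp_i$ projects onto the words that begin with the index $i$. Hence $\sum_i(\id-\fp_i)\preceq\id$, and every feasible point satisfies $\fX\preceq(\bA_0+\sum_i\bY_i+\bZ)\otimes\id\preceq c\,\id$.

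Conversely, fix $c>\lmax(\fX)$ and put $\mathfrak K=c-\fX\succ0$. We suppress the factor $\CC^d$. Let $\mathcal B_j$ be the closed span of the words that \emph{end} with the index $j$, and let $\mathfrak K_j\succ0$ be the compression of $\mathfrak K$ to $\mathcal B_j$. Let $\bm M_j$ be the block of $\fX_j$ at $\Omega_j$, and let $\mathfrak V_j$ be its block from $\Omega_j$ to $\sH_j^\circ\subseteq\mathcal B_j$. Define
\[
\bY_j=\bm M_j+\mathfrak V_j^*\mathfrak K_j^{-1}\mathfrak V_j,\qquad\bZ=c\bI-\bA_0-\sum_j\bY_j.
\]
The operator $\mathfrak K$ does not connect distinct $\mathcal B_j$. So $\bZ$ is its Schur complement onto $\Omega$, and $\bZ\succ0$.

Now fix $i$ and write $\sH=\sH_i\oplus\bigoplus_{j\ne i}(\mathcal B_j\otimes\sH_i)$. The diagonal blocks of $\mathfrak K$ are $(c\bI-\bA_0-\sum_{j\ne i}\bm M_j)\otimes\id-\fX_i$ and the $\mathfrak K_j\otimes\id$. The only other blocks are the $-\mathfrak V_j\otimes\id$ and their adjoints. The Schur complement of $\mathfrak K$ onto $\sH_i$ is therefore $(\bY_i+\bZ)\otimes\id-\fX_i\succ0$. Its own Schur complement onto $\Omega_i$ is $\bZ$, so it dominates $\bZ\otimes\fp_i$. Thus $(c,\bZ,\bY_i)$ is feasible.

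Finally, $\bY_j\succeq\bm M_j$ and $\bZ\succ0$ show that these matrices stay bounded as $c\downarrow\lmax(\fX)$. A limit point attains the minimum.
\end{proof}

\subsection{Polynomials: Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:one}]
For $\bZ\succ0$, Schur complements show that $(\bQ,\bZ)\in\sK_k(\mu_i)$ if and only if $\bQ(\fm_i)\succ\bZ\otimes\fp_i$. Apply Theorem~\ref{thm:general}, and add a small multiple of $\bI$ to $\bZ$ and to each $\bY_i$. For Hermitian $\bm\Gamma$ and Hermitian polynomials $\bQ_i$ of degree at most $2$, we find that $\bm\Gamma\otimes\id+\sum_i\bQ_i(\fm_i)\succ0$ if and only if
\begin{equation}\label{eq:split}
\bZ+\sum_i\bY_i\prec\bm\Gamma\quad\text{and}\quad(\bQ_i+\bY_i+\bZ,\ \bZ)\in\sK_2(\mu_i)\text{ for all }i
\end{equation}
for some $\bZ,\bY_i$. Taking $\bm\Gamma=c\bI-\bA_0$ and $\bQ_i(x)=-x\bA_i$ gives the SDP for $\Lambda$.

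For general $P$, consider vectors $(\xi_w)_{w\in\mathcal W}$ with $\xi_w\in\CC^d\otimes\sH$. Let $\bm\Gamma$ be the Hermitian matrix of order $dN$ whose quadratic form is $\Re\sum_w\langle\xi_\emptyset,\bm P_w\xi_w\rangle$. Let $\bm L_i(x)$ send $(\xi_w)$ to $(\xi_{x_iw}-x\xi_w)_{x_iw\in\mathcal W}$.

The vector $\xi_\emptyset$ and the vectors $\bm L_i(\fm_i)\xi$ form new coordinates, by a triangular and boundedly invertible change. When all the $\bm L_i(\fm_i)\xi$ vanish, we have $\xi_w=w(\fm)\xi_\emptyset$, and the form of $\bm\Gamma$ is $\langle\xi_\emptyset,P(\fm)\xi_\emptyset\rangle$. By Lemma~\ref{lem:penalty}, $P(\fm)\succ0$ if and only if
\[
\bm\Gamma\otimes\id+\sum_i\bm L_i(\fm_i)^*\bm\Theta_i\bm L_i(\fm_i)\succ0
\]
for some Hermitian matrices $\bm\Theta_i$. Now use \eqref{eq:split} with $\bQ_i=\bm L_i^*\bm\Theta_i\bm L_i$, which is linear in $\bm\Theta_i$.
\end{proof}

\section{From networks to semidefinite programs}\label{sec:networks}

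For holomorphic functions on $\DD$, define the kernels
\[
[f](z,w)=f(z)\overline{f(w)},\qquad\Delta G(z,w)=\frac{G(z)-\overline{G(w)}}{2i}.
\]
Let $t(z)=i(1-z)/(1+z)$. Then $t(e^{i\theta})=\tan(\theta/2)$ and $1-[z]=[1+z]\,\Delta t$.

\begin{definition}
A \emph{network} is a finite list $G_0=t,G_1,\dots,G_r$ of holomorphic maps $\DD\to\HH$ together with, for each $j\ge1$, an identity
\begin{equation}\label{eq:network}
\Delta G_j=\sum_{k=1}^{N_j}[f_{jk}]\,\Delta G_{\sigma(j,k)},
\end{equation}
where the $f_{jk}$ are holomorphic and not identically zero. We require that the directed graph with edges $j\to\sigma(j,k)$ has a path from every vertex to $0$. A function is \emph{constructible} if it belongs to some network.
\end{definition}

Cycles are allowed, so a network may describe a function by a fixed-point equation. Networks can be joined along $G_0$. Consequently, a finite family of functions is constructible if its members satisfy identities \eqref{eq:network} in terms of one another and of constructible functions, and each member has a path to one of the latter.

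\subsection{Energy at a junction}

For $v=(a,b)\in\CC^2\otimes\CC^d$, put $J(v)=\Im(a^*b)$. Fix $\bS$ with $\|\bS\|<1$. Given $G:\DD\to\HH$, write $\bm G=G(\bS)$. By \eqref{eq:poisson}, each $v$ is uniquely a sum
\[
v=v^++v^-,\qquad v^+=(\xi,\bm G\xi),\quad v^-=(\eta,\bm G^*\eta).
\]
The two summands are $J$-orthogonal. We give them the Hilbert norms $\|v^+\|^2=J(v^+)=\xi^*(\Im\bm G)\xi$ and $\|v^-\|^2=-J(v^-)=\eta^*(\Im\bm G)\eta$. The \emph{energy} is the positive definite form
\[
\sE_G(v)=\|v^+\|^2+\|v^-\|^2=J(v)+\tfrac12(b-\bm Ga)^*(\Im\bm G)^{-1}(b-\bm Ga).
\]
Put $\bQ_{\bS}=(2\bm\Pi_{\bS})^{-1}$. We have $\Im t(\bS)=\bm\Pi_{\bS}(\pi)$ and
\[
\sin\tfrac\theta2\,\bI-\cos\tfrac\theta2\,t(\bS)=-ie^{i\theta/2}(\bI+\bS)^{-1}(\bI-e^{-i\theta}\bS).
\]
Together with \eqref{eq:poisson}, these give
\begin{equation}\label{eq:ends}
\sE_t\big(\cos\tfrac\theta2\,\xi,\sin\tfrac\theta2\,\xi\big)=\xi^*\bQ_{\bS}(\theta)\xi,\qquad
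\sE_G(0,b)=b^*\Big(\int\bQ_{\bS}^{-1}d\nu_G\Big)^{-1}b.
\end{equation}

Consider one identity $\Delta G=\sum_{k=1}^N[f_k]\Delta G_k$. It says that the vectors
\[
\big((1,G(z)),\ f_1(z)(1,G_1(z)),\ \dots,\ f_N(z)(1,G_N(z))\big)\in(\CC^2)^{N+1},\qquad z\in\DD,
\]
span a subspace on which the Hermitian form $J(v)-\sum_kJ(v_k)$ vanishes. This form has signature $(N+1,N+1)$. So the span lies in a subspace $\sL$ of dimension $N+1$ on which the form vanishes. The complex conjugate $\overline\sL$ is another such subspace. Neither depends on $d$ or $\bS$.

\begin{lemma}\label{lem:junction}
Every $(v,v_1,\dots,v_N)$ in $\sL\otimes\CC^d$ or in $\overline\sL\otimes\CC^d$ satisfies $\sE_G(v)\le\sum_k\sE_{G_k}(v_k)$. If all $f_k(\bS)$ are invertible, then each $v\ne0$ extends to an element of one of these two spaces for which equality holds and all $v_k\ne0$.
\end{lemma}
\begin{proof}
On $\sL\otimes\CC^d$ we have $J(v)=\sum_kJ(v_k)$, that is,
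\[
\|v^-\|^2+\sum_k\|v_k^+\|^2=\|v^+\|^2+\sum_k\|v_k^-\|^2.
\]
By counting dimensions, $\sL\otimes\CC^d$ is the graph of a unitary map $U:(v^-,(v_k^+))\mapsto(v^+,(v_k^-))$. Also,
\begin{equation}\label{eq:gap}
\sum_k\sE_{G_k}(v_k)-\sE_G(v)=2\Big(\sum_k\|v_k^+\|^2-\|v^+\|^2\Big).
\end{equation}

Substitute $\bS$ for $z$ in the spanning vectors. For $v^+=(\xi,\bm G\xi)$ and $y_k=(f_k(\bS)\xi,\bm G_kf_k(\bS)\xi)$, this shows that $U(0,(y_k))=(v^+,0)$. Any element of the graph with this $v^+$ therefore has
\[
\|v^+\|^2=\sum_k\langle v_k^+,y_k\rangle\le\Big(\sum_k\|v_k^+\|^2\Big)^{1/2}\|v^+\|.
\]
So \eqref{eq:gap} is nonnegative. In particular, $U(v^-,0)$ has first component zero. Adding the elements of the graph with inputs $(v^-,0)$ and $(0,(y_k))$ gives an extension of $v$ with $v_k^+=y_k$, for which \eqref{eq:gap} vanishes. If $v^+\ne0$ and $f_k(\bS)$ is invertible, then $v_k\ne0$.

The space $\overline\sL\otimes\CC^d$ contains the vectors with $v=(\eta,\bm G^*\eta)$ and $v_k=(f_k(\bS)^*\eta,\bm G_k^*f_k(\bS)^*\eta)$. The same argument applies to it with $+$ and $-$ exchanged, and covers the case $v^-\ne0$.
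\end{proof}

\subsection{The semidefinite program of a network}

\begin{proposition}\label{prop:sdp}
Let $G$ be constructible. The pairs $(\bQ,\bZ)$, with $\bQ$ a trigonometric polynomial of degree at most $1$, that satisfy $\bQ\succ0$ on $\TT$ and $\bZ\preceq(\int\bQ^{-1}d\nu_G)^{-1}$ form a free shadow.
\end{proposition}
\begin{proof}
Take a network with $G=G_r$, and let $\sL_j$ be the subspace attached to its $j$th identity. Introduce Hermitian forms $W_0,\dots,W_r$ on $\CC^2\otimes\CC^d$, subject to the following constraints.
\begin{enumerate}
\item $W_0$ is positive definite, and $W_0(\cos\frac\theta2\,\xi,\sin\frac\theta2\,\xi)=\xi^*\bQ(\theta)\xi$ for all $\theta$ and $\xi$.
\item For each $j\ge1$, we have $W_j(v)\le\sum_kW_{\sigma(j,k)}(v_k)$ on $\sL_j\otimes\CC^d$ and on $\overline{\sL_j}\otimes\CC^d$.
\item $b^*\bZ b\le W_r(0,b)$ for all $b$.
\end{enumerate}
These are linear matrix equations and inequalities whose coefficients do not depend on $d$. They force $\bQ\succ0$. Both the constraints and the target set are invariant under a change of basis in $\CC^d$. By Lemma~\ref{lem:FR}, we may therefore assume $\bQ=\bQ_{\bS}$. If $(\bQ,\bZ)$ lies in the target set, then $W_j=\sE_{G_j}$ is feasible by \eqref{eq:ends} and Lemma~\ref{lem:junction}.

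Conversely, let $(W_j)$ be feasible. The first constraint and \eqref{eq:ends} show that $W_0-\sE_t$ has the form $\Im(a^*\bm Hb)$ with $\bm H$ Hermitian. Subtracting this form from every $W_j$ preserves the second and third constraints. So we may assume $W_0=\sE_t$.

Fix $\kappa>1$. Choose $\bS'$ near $\bS$ such that all $f_{jk}(\bS')$ are invertible and $W_0\le\kappa\sE_0'$. Here $\sE_j'$ is the energy of $G_j$ at $\bS'$. Let $\tau$ be the least number with $W_j\le\tau\sE_j'$ for all $j$. Call $j$ \emph{tight} if $W_j(v)=\tau\sE_j'(v)$ for some $v\ne0$. At least one index is tight. If $j\ge1$ is tight, extend $v$ by Lemma~\ref{lem:junction}. Then
\[
\tau\sE_j'(v)=W_j(v)\le\sum_kW_{\sigma(j,k)}(v_k)\le\tau\sum_k\sE'_{\sigma(j,k)}(v_k)=\tau\sE_j'(v).
\]
Since all $v_k\ne0$, every $\sigma(j,k)$ is tight. Following a path, we find that $0$ is tight, and so $\tau\le\kappa$.

Let $\bS'\to\bS$ and then $\kappa\downarrow1$. We get $W_r\le\sE_G$, and the third constraint and \eqref{eq:ends} finish the proof.
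\end{proof}

\begin{corollary}\label{cor:degree}
Let $G$ be constructible, and fix $k$ and $m$. Let $\bQ$ and $\bB$ range over trigonometric polynomials of degree at most $k$, of sizes $md\times md$ and $md\times d$. The triples $(\bQ,\bB,\bY)$ with $\bQ\succ0$ on $\TT$ and $\int\bB^*\bQ^{-1}\bB\,d\nu_G\prec\bY$ form a free shadow.
\end{corollary}
\begin{proof}
Let $\bm E(\theta)$ be the block column $(e^{il\theta}\bI)_{|l|\le k}$. Write $\bQ=\bm E^*\bm\Gamma\bm E$ and $\bB=\bm E^*\widehat\bB$, where the constant matrices $\bm\Gamma=\bm\Gamma^*$ and $\widehat\bB$ depend linearly on $\bQ$ and $\bB$. Let $\bm L(\theta)\xi=(\xi_{l+1}-e^{i\theta}\xi_l)_l$. For constant Hermitian $\bm\Theta$, the polynomial $\widehat\bQ=\bm\Gamma+\bm L^*\bm\Theta\bm L$ has degree at most $1$.

Apply Lemma~\ref{lem:penalty} to multiplication operators on $\TT$, in the coordinates $(\xi_0,\bm L\xi)$. It shows that a triple satisfies our conditions if and only if, for some $\bm\Theta$, we have $\widehat\bQ\succ0$ and $\widehat\bB^*(\int\widehat\bQ^{-1}d\nu_G)\widehat\bB\prec\bY$. The last inequality holds if and only if
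\[
\begin{bmatrix}\widehat\bZ&\widehat\bB\\ \widehat\bB^*&\bY\end{bmatrix}\succ0\quad\text{for some}\quad\widehat\bZ\preceq\Big(\int\widehat\bQ^{-1}d\nu_G\Big)^{-1}.
\]
Now apply Proposition~\ref{prop:sdp}.
\end{proof}

\section{Constructing networks}

\subsection{Fractional powers}

Constructibility is preserved by sums, positive multiples and the addition of real constants. It is also preserved by $G\mapsto-1/G$, because $\Delta(-1/G)=[1/G]\Delta G$.

\begin{lemma}\label{lem:powers}
Let $H$ be constructible, let $q\ge2$, and let $a,b\in\{0,\dots,q\}$. Then $M_{a,b}=e^{i\pi a/q}H^{(b-a)/q}$ is constructible, except for the constants $M_{0,0}=1$ and $M_{q,q}=-1$.
\end{lemma}
\begin{proof}
Apart from the two constants, these functions map into $\HH$. The other two corners of the square are $M_{0,q}=H$ and $M_{q,0}=-1/H$. If $M=M_{a,b}$ is not a corner, put $M_\pm=M_{a\pm1,b}$ when $0<a<q$, and $M_\pm=M_{a,b\pm1}$ otherwise. From $M^2=M_-M_+$ we get $M^{-1}=(M+M_-)^{-1}+(M+M_+)^{-1}$. Hence
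\[
\Delta M=\sum_\pm\Big[\frac M{M+M_\pm}\Big](\Delta M+\Delta M_\pm).
\]
The two constants have zero kernel and drop out. Every other vertex has a path to $(0,q)$ or $(q,0)$.
\end{proof}

In particular, the constant $i$ is constructible, and $\Delta i=1$. For $a\in\TT$, so are $t(\bar az)$ and $i(1-\bar az)$. Their kernels are $[1/(1+\bar az)](1-[z])$ and $\frac12(1-[z])+\frac12[1-\bar az]$.

\subsection{Algebraic functions with positive boundary values}\label{sec:regular}

\begin{proposition}\label{prop:regular}
Let $G$ be algebraic and holomorphic on $\DD$, continuous on $\overline\DD$, and such that $\Im G>0$ on $\overline\DD$. Then $G$ is constructible.
\end{proposition}

Let $a_1,\dots,a_m\in\TT$ be the singular points of $G$. Choose $q\ge2$ so that $G$ is a power series near $a_k$ in
\[
u_k=\big(i(1-\bar a_kz)\big)^{1/q}.
\]
This function takes values in the closed sector $\Sigma=\{0\le\arg\le\pi/q\}$, and $\|u_k\|_\infty<2$. By Lemma~\ref{lem:powers}, both $u_k$ and $u_k'=e^{i\pi(1-1/q)}u_k$ are constructible. Note that $\Sigma\cap\omega\Sigma=\{0\}$ for each $q$th root of unity $\omega\ne1$. Put $\sA_0=\CC[z,u_1,\dots,u_m]$.

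We first separate $G$ from its other branches, by the elementary step of N\'eron desingularization.

\begin{lemma}\label{lem:separate}
There are a function $y$ in the disc algebra and a polynomial $p\in\sA_0[Y]$ with the following properties: $\|y\|_\infty<1$, $G\in\sA_0[y]$, and $p(Y)=(Y-y)\widetilde p(Y)$, where $\widetilde p\in\sA_0[y][Y]$ does not vanish for $z\in\overline\DD$ and $|Y|\le1$.
\end{lemma}
\begin{proof}
For $w\in\overline\DD$, put $\varpi_w=u_k$ if $w=a_k$, and $\varpi_w=z-w$ otherwise. Let $\mathcal R$ be the ring of fractions of elements of $\sA_0$ whose denominators have no zero on $\overline\DD$.

An element of $\mathcal R$ that vanishes at $w$ is divisible by $\varpi_w$ in $\mathcal R$. Indeed, such elements are generated by $z-w$ and the $u_k-u_k(w)$. The first is a multiple of $\varpi_w$. If $w=a_k$, then $u_k-u_k(w)=\varpi_w$. Otherwise $u_k-u_k(w)$ is a constant multiple of $z-w$ divided by the zero-free function $\prod_{\omega\ne1}(u_k-\omega u_k(w))$.

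Start with $y=G$ and its minimal polynomial $p$. At each $w$, the function $p'(y)$ is a nonzero power series in $\varpi_w$. So it has finitely many zeros on $\overline\DD$, each of finite order. Suppose that it vanishes at $w$, and write $\varpi=\varpi_w$. Put
\[
y=y(w)+\varpi y_1,\qquad p(y(w)+X)=\sum_lc_lX^l.
\]
Then $c_1(w)=0$, and $p(y)=0$ gives $c_0=O(\varpi^2)$. Thus $p_1(Y)=\varpi^{-2}p(y(w)+\varpi Y)$ lies in $\mathcal R[Y]$. It satisfies $p_1(y_1)=0$ and $p_1'(y_1)=p'(y)/\varpi$. After finitely many such steps, $p'(y)$ has no zeros, and still $G\in\sA_0[y]$. Clear denominators so that $p\in\sA_0[Y]$.

By compactness, there is an $\epsilon>0$ such that $p(Y)/(Y-y)$ does not vanish when $|Y-y(z)|\le2\epsilon$. Choose a polynomial $y_0(z)$ with $\|y-y_0\|_\infty<\epsilon$. Replace $y$ by $(y-y_0)/\epsilon$ and $p(Y)$ by $p(y_0+\epsilon Y)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:regular}]
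Let $\sA=\sA_0[y]$ and $\mathcal G=\{y,u_1/2,\dots,u_m/2\}$. In the real span of the kernels $[f]$ with $f\in\sA$, let $\sQ$ be the convex cone generated by the products $[f]\kappa$, where
\[
\kappa\in\{1,\ 1-[z],\ \Delta u_k,\ \Delta u_k'\}\cup\{1-[g]:g\in\mathcal G\}.
\]
We claim that, for small $\epsilon>0$,
\begin{equation}\label{eq:claim}
\Delta G-\epsilon\in\sQ\qquad\text{and}\qquad1-[g]-\epsilon\in\sQ\quad\text{for all }g\in\mathcal G.
\end{equation}
This suffices. Since $1-[g]=[1+g]\Delta(t\circ g)$, the claim gives identities \eqref{eq:network} for $G$ and the $t\circ g$, in terms of one another and of the constructible functions $i,t,u_k,u_k'$. The term $\epsilon$ supplies an edge from each of them to $i$.

The $f\in\sA$ with $C-[f]\in\sQ$ for some constant $C$ form an algebra. This follows from
\[
CC'-[ff']=C'(C-[f])+[f](C'-[f']),\qquad2[f]+2[f']-[f+f']=[f-f'].
\]
That algebra contains the generators, so it is $\sA$, and $1$ is an order unit of $\sQ$. By the Hahn--Banach theorem, it is enough to show that each kernel in \eqref{eq:claim} has positive value under every linear functional $L$ with $L(\sQ)\ge0$ and $L(1)=1$.

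Such an $L$ defines a seminorm $\|f\|^2=L([f])$ on $\sA$. On the associated Hilbert space, multiplication gives a unital homomorphism $\pi$ from $\sA$ to the bounded operators. The operators $\mathfrak T=\pi(z)$ and $\pi(y)$ are contractions, and $\pi(u_k)$ has numerical range in $\Sigma$. We show that $\pi(f)=f(\mathfrak T)$ for all $f\in\sA$, where the right side is the disc algebra functional calculus.

First let $\mathfrak U=\pi(u_k)$ and $\mathfrak V=u_k(\mathfrak T)$. They commute, and $\mathfrak U^q=\mathfrak V^q$. By the unitary dilation of $\mathfrak T$, the numerical range of $\mathfrak V$ also lies in $\Sigma$. If $\langle\mathfrak U\xi,\xi\rangle=0$, then the positive operators $\Im\mathfrak U$ and $\Im(e^{i\pi(1-1/q)}\mathfrak U)$ both annihilate $\xi$, so $\mathfrak U\xi=\mathfrak U^*\xi=0$. The same holds for $\mathfrak V$. Therefore $\mathcal N=\ker\mathfrak U\cap\ker\mathfrak V$ reduces both operators. Since $\Sigma\cap\omega\Sigma=\{0\}$, each $\mathfrak U-\omega\mathfrak V$ with $\omega^q=1$ and $\omega\ne1$ is injective on $\mathcal N^\perp$. Now $\prod_\omega(\mathfrak U-\omega\mathfrak V)=0$ gives $\mathfrak U=\mathfrak V$.

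So the two homomorphisms agree on $\sA_0$. Evaluate the coefficients of $p$ and $\widetilde p$ at $\mathfrak T$, and set $Y=\pi(y)$. This gives
\[
0=\big(\pi(y)-y(\mathfrak T)\big)\,\widetilde p(\mathfrak T,\pi(y)).
\]
By Lemma~\ref{lem:separate}, no character of the commutative Banach algebra generated by $\mathfrak T$ and $\pi(y)$ vanishes on the last factor. That factor is invertible, and so $\pi(y)=y(\mathfrak T)$.

Finally, the unitary dilation gives $L(\Delta G)\ge\min_{\overline\DD}\Im G>0$ and $L([g])\le\|g\|_\infty^2<1$. This proves \eqref{eq:claim}.
\end{proof}

\subsection{Local models for singularities}

The density of an algebraic law may vanish or blow up, and at different rates on the two sides of a point. We remove such behavior by subtracting explicit constructible densities.

Fix an even $q\ge4$ and put $h=1/q$. In this subsection $t$ is a real coordinate. A \emph{germ} is a function, integrable near $0$, of the form $\rho(t)=\Im\sum_\alpha c_\alpha t^\alpha$. Here the series is a convergent Puiseux series with exponents in $h\ZZ$, and $\arg t\in\{0,\pi\}$. For $t>0$, write $\rho(\pm t)=\sum_{\alpha>-1}\rho_\alpha^\pm t^\alpha$. Then
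\begin{equation}\label{eq:tie}
\rho_j^-=(-1)^j\rho_j^+\qquad\text{for integers }j.
\end{equation}

For $K>0$, consider the following functions, together with their reflections $-\overline{G(-\bar t)}$.
\begin{itemize}
\item[(A)] $G=\operatorname{sgn}(\gamma)\,t^\gamma/(1+Kt^h)$, where $\gamma\in h\ZZ$ and $0<|\gamma|<1$. Then $\Im G=0$ for $t>0$. For $t<0$ its leading term is $\sin(\pi|\gamma|)|t|^\gamma$. The next term occurs at the next non-integer exponent. Its coefficient is a negative multiple of $K$ if $\gamma+h\notin\ZZ$, and of $K^2$ otherwise.
\item[(B)] $G=it^{-h}/(1+Kt^h)$. Then $\Im G=c_\pm|t|^{-h}-K+\cdots$, where $c_+=1$ and $c_-=\cos\pi h>0$.
\item[(C)] $G=i/(1+Kt^h)$. Then $\Im G=1-c_\pm K|t|^h+\cdots$.
\item[(D)] $G=t^{1-h}/(1+Ke^{-i\pi h}t^h)$. For $t<0$ we have $\Im G=\sin(\pi h)|t|^{1-h}+\cdots$. For $t>0$ we have $\Im G=K\sin(\pi h)\,t-K^2\sin(2\pi h)\,t^{1+h}+\cdots$.
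\end{itemize}
In each case $-1/G$ is a positive combination of two functions from Lemma~\ref{lem:powers} with $H=t$. So $G$ is constructible as a function of $z$, after substituting $t(e^{-is}z)$ for $t$, for any real $s$. It is algebraic. It is continuous up to the boundary except at $t=0$ and $t=\infty$, where any blow-up has order less than $1$. Hence $d\nu_G=\Im G\,d\theta/2\pi$. A \emph{model} is a positive multiple of $t^{2l}\Im G(t)$, with $l\ge0$ an integer and $G$ as above.

\begin{lemma}\label{lem:germs}
Let $\rho$ be a germ that is positive for small $t\ne0$. Let $\alpha^\pm$ be its leading exponents on the two sides, and let $M\ge\max\alpha^\pm$ be an even integer. Then there is a finite sum $\psi$ of models such that $\rho-\psi\asymp t^M$ near $0$.
\end{lemma}
\begin{proof}
Let $\alpha=\min\alpha^\pm$. If $\alpha=M$, take $\psi=0$. Otherwise we subtract models so that $\alpha$ increases, while the germ stays positive and both leading exponents stay at most $M$. Iterating this proves the lemma. Below, $K$ is always taken large.

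If $\alpha$ is an integer, then \eqref{eq:tie} and positivity show that it is even and that $\alpha^+=\alpha^-$. Subtract $\rho_\alpha^+t^\alpha\Im G$ with $G$ of type (C). Both leading exponents become $\alpha+h$, with positive coefficients.

Now let $\alpha\notin\ZZ$. If $j=\alpha+h$ is an integer, we first arrange, keeping $\alpha$ unchanged, that
\begin{equation}\label{eq:prepared}
\text{either $j$ is even and $\rho_j^\pm>0$,}\qquad\text{or $\rho_j^\pm=0$ and $j<M$.}
\end{equation}
\begin{itemize}
\item Let $j$ be even. If $\alpha^+=\alpha^-$, subtract $K^{-1/2}t^j\Im G$ with $G$ of type (B). The leading coefficients stay positive, and $\rho_j^\pm$ becomes positive. If $\alpha^+\ne\alpha^-$, the larger exponent either equals $j$ or lies in $(j,M]$, and \eqref{eq:prepared} already holds.
\item Let $j$ be odd, so that $j<M$, and suppose that $\rho_j^\pm\ne0$. After reflecting, assume $\rho_j^+>0$. Then $\rho_j^-<0$, which forces $\alpha^-=\alpha$. Subtract $\rho_j^+(K\sin\pi h)^{-1}t^{j-1}\Im G$ with $G$ of type (D). This makes $\rho_j^\pm=0$ and $\rho_{j+h}^+>0$. It changes $\rho_\alpha^-$ by $O(1/K)$ and leaves $\rho_\alpha^+$ unchanged.
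\end{itemize}

Finally, on each side whose leading exponent is $\alpha$, cancel the leading term with a model of type (A) or its reflection. This affects neither the other side nor the integer coefficients. It makes the coefficient at the next non-integer exponent positive. The new leading exponent on that side is $\alpha+h\le M$, or $j+h\le M$ in the second case of \eqref{eq:prepared}. Its coefficient is positive.
\end{proof}

\section{Algebraic laws: Proof of Theorem~\ref{thm:one}}

\subsection{Decomposing a density on the circle}

Call $f\in L^1(\TT)$ \emph{admissible} if $\mathcal Cf(z)=\int f(\theta)(e^{i\theta}-z)^{-1}d\theta$ is algebraic on $\DD$. Equivalently, the Herglotz transform of $f$ is algebraic. For a polynomial $p$, the difference $\mathcal C(pf)-p\,\mathcal Cf$ is a polynomial. Hence admissibility is preserved under multiplication by a rational function of $e^{i\theta}$ whenever the product is integrable.

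If $f$ is real, bounded and admissible, then its Herglotz transform has bounded imaginary part, so its Puiseux expansions have no negative powers. The transform is then continuous on $\overline\DD$, and $f$ agrees almost everywhere with a continuous function.

\begin{proposition}\label{prop:decompose}
Let $\bN=\sum_{k=1}^m\rho_kv_kv_k^\top$ have admissible entries, where $v_1,\dots,v_m:\TT\to\RR^m$ are analytic and everywhere linearly independent. Suppose that the $\rho_k$ are continuous and positive off a finite set $\mathcal S$. Suppose also that, at each $s\in\mathcal S$, they are germs in $t=\tan\frac{\theta-s}2$. Then
\[
\bN\,d\theta=\sum_jr_jr_j^*\,d\nu_{G_j},
\]
a finite sum in which the $G_j$ are constructible and the $r_j$ are vectors of rational functions of $e^{i\theta}$ without poles on $\TT$.
\end{proposition}
\begin{proof}
Choose $q$ and $M$ suitable for all the germs, and put $\sigma(\theta)=\prod_{s\in\mathcal S}|e^{i\theta}-e^{is}|^M$. For $s\in\mathcal S$, let $\psi_{s,k}$ be given by Lemma~\ref{lem:germs}. Let $p_{s,k}$ be a vector of real trigonometric polynomials with $p_{s,k}-v_k=O(t^{M+2})$ at $s$. Put $\bN_s=\sum_k\psi_{s,k}p_{s,k}p_{s,k}^\top\succeq0$. Since $\psi_{s,k}=O(|t|^{-1})$,
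\[
\bN-\bN_s=\sum_k(\rho_k-\psi_{s,k})v_kv_k^\top+O(|t|^{M+1})\asymp\sigma\bI
\]
on a small open arc $U_s$ around $s$. Take these arcs disjoint. Outside their union, $\bN\asymp\sigma\bI$.

The function $\bN_s$ is continuous except at $s$ and $s+\pi$, where it grows at most like a power. Let $b_s\ge0$ be a trigonometric polynomial whose zeros are $s+\pi$ and the points of $\mathcal S\setminus\{s\}$. Define
\[
\chi_s=\frac{b_s}{b_s+|e^{i\theta}-e^{is}|^{M+2}},\qquad\bN'=\bN-\sum_s\chi_s^{2L}\bN_s.
\]
Off $U_s$, we have $\chi_s^{2L}\bN_s/\sigma\to0$ uniformly as $L\to\infty$. On $U_s$, we have $\bN-\chi_s^{2L}\bN_s\succeq\bN-\bN_s$, and the difference of the two sides is $O(|t|^{M+1})$ for fixed $L$. So $\bN'\asymp\sigma\bI$ on $\TT$ once $L$ is large.

For large $L$, the weights $\chi_s^Lt^l$ have no poles on $\TT$, so the subtracted terms have the required form. They are also admissible. It remains to treat $\bN'$.

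The matrix $\bN''=\bN'/\sigma$ is admissible and bounded above and below. It is therefore continuous and positive definite. Choose real vectors $e_j$ such that the $e_je_j^\top$ form a basis of the symmetric $m\times m$ matrices. By uniform approximation, there is a real matrix trigonometric polynomial $\bm R$, invertible on $\TT$, with $\bm R\bN''\bm R^\top$ as close as we wish to $\sum_je_je_j^\top$. Thus
\[
\bm R\bN''\bm R^\top=\sum_jf_je_je_j^\top
\]
with $f_j$ admissible, continuous and strictly positive. By Proposition~\ref{prop:regular}, $f_j\,d\theta=d\nu_{G_j}$ with $G_j$ constructible. Take $r_j=\prod_s(e^{i\theta}-e^{is})^{M/2}\,\bm R^{-1}e_j$.
\end{proof}

\subsection{Transfer from the line}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
By Puiseux's theorem and Stieltjes inversion, $\mu$ is the sum of finitely many atoms and a measure $\rho(x)\,dx$. The latter has an algebraic Cauchy transform $g$. If it is nonzero, its support $E$ is a union of disjoint intervals $[a_1,b_1],\dots,[a_m,b_m]$, and $\rho$ is analytic and positive on $E$ off a finite set.

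We map all of these intervals onto one circle. The monic polynomial
\[
\frac{1+\cos\theta}2\prod_{l=1}^m(x-a_l)+\frac{1-\cos\theta}2\prod_{l=1}^m(x-b_l)
\]
has, by sign changes, exactly one simple root $x_l(\theta)$ in each $[a_l,b_l]$. These roots are analytic and even in $\theta$. They satisfy $\cos\theta=c(x_l(\theta))$ for a single rational function $c$. So $x_l$ maps $[0,\pi]$ bijectively onto $[a_l,b_l]$, with $x_l'\ne0$ on $(0,\pi)$. Put
\[
\rho_l=\tfrac12\rho(x_l)|x_l'|,\qquad v_l=(1,x_l,\dots,x_l^{m-1})^\top,\qquad\bN=\sum_l\rho_lv_lv_l^\top.
\]

We check the hypotheses of Proposition~\ref{prop:decompose}. The $v_l$ are independent because the roots are distinct. For non-real $\theta$ near the real axis we have $x_l(\theta)\notin E$, because $c(E)=[-1,1]$. Stieltjes inversion gives
\[
\rho_l(\theta)=-\frac1{2\pi}\Im\big[g(x_l(\theta+i0))\,x_l'(\theta)\big],
\]
so $\rho_l$ is a germ at every point. Finally, $\bN$ is even in $\theta$, and for $0\le a,b<m$ we have
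\[
\int\frac{e^{i\theta}+z}{e^{i\theta}-z}N_{ab}(\theta)\,d\theta=\int_E\frac{(1-z^2)\,x^{a+b}}{1-2z\,c(x)+z^2}\,\rho(x)\,dx.
\]
The integrand on the right is rational in $x$ and $z$. By partial fractions, the integral is a rational expression in $z$, the poles in $x$, and the values of $g$ at those poles. It is therefore algebraic. So $\bN\,d\theta=\sum_jr_jr_j^*\,d\nu_{G_j}$ as in the proposition.

Given $\bQ$, form Hermite's matrix
\[
\widetilde\bQ(\theta)=\sum_lv_lv_l^\top\otimes\bQ(x_l(\theta)).
\]
Power sums of the $x_l$ are polynomials in $\cos\theta$. So $\widetilde\bQ$ is a trigonometric polynomial of bounded degree that depends linearly on $\bQ$. It is congruent to $\bigoplus_l\bQ(x_l)$ by a Vandermonde matrix. Hence $\widetilde\bQ\succ0$ on $\TT$ if and only if $\bQ\succ0$ on $E$. In that case $\bQ(x_l)^{-1}=(v_l\otimes\bI)^\top\widetilde\bQ^{-1}(v_l\otimes\bI)$, and
\[
\bZ\Big(\int\bQ^{-1}d\mu\Big)\bZ=\sum_j\int(r_j\otimes\bZ)^*\widetilde\bQ^{-1}(r_j\otimes\bZ)\,d\nu_{G_j}+\sum_{\text{atoms }a}\mu(\{a\})\,\bZ\bQ(a)^{-1}\bZ.
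\]
If $\rho=0$, only the second sum is present.

For $\bZ\succ0$, the inequality defining $\sK_k(\mu)$ says that this sum is $\prec\bZ$. Bound each summand strictly by a new matrix variable, and require the sum of these variables to be $\prec\bZ$. For an atom, the bound together with $\bQ(a)\succ0$ is a linear matrix inequality, by Schur complements. For an integral, let $\delta_j$ be a common denominator of $r_j$ with no zeros on $\TT$. Apply Corollary~\ref{cor:degree} to $|\delta_j|^2\widetilde\bQ$ and $\bB=\delta_jr_j\otimes\bZ$.
\end{proof}

\section{Necessity of algebraicity: Proof of Theorem~\ref{thm:converse}}

We recover the Cauchy transform from a directional derivative of the spectral edge.

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
By symmetry it suffices to treat $\mu_1$. Setting the other coefficients to zero, we may assume $n=2$. We may also assume that $\mu_1$ has at least three points in its support, since otherwise it is algebraic. Then one end of its support has mass less than $1/2$, and one end of the support of $\mu_2$ has mass at most $1/2$. After changing the signs of the $\fm_i$ if necessary, the right ends $\beta_i$ satisfy $\mu_1(\{\beta_1\})+\mu_2(\{\beta_2\})<1$.

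Let $\fX=\fm_1+\fm_2$ and $\lambda=\lmax(\fX)$. Theorem~\ref{thm:general} with $d=1$ gives
\[
\lambda=\min\{\omega_1+\omega_2-z:\ z\ge0,\ \ \mathfrak D_i:=\omega_i-\fm_i-z\fp_i\succeq0\text{ for }i=1,2\}.
\]
Choose $\kappa_i>\mu_i(\{\beta_i\})$ with $\kappa_1+\kappa_2<1$. As $z\downarrow0$, we have $z\,g_{\mu_i}(\beta_i+\kappa_iz)\to\mu_i(\{\beta_i\})/\kappa_i<1$. So $\omega_i=\beta_i+\kappa_iz$ is feasible for small $z$, and $\lambda<\beta_1+\beta_2$. Every minimizer therefore has $z>0$. Fix one.

On the free product, $\fp_1+\fp_2=\id+\fp_\Omega$, where $\fp_\Omega$ projects onto $\Omega$. Hence
\[
\lambda-\fX=\mathfrak D_1+\mathfrak D_2+z\fp_\Omega.
\]
Let $\mathcal F$ be the weak-$*$ compact set of states $\varphi$ on $B(\sH)$ with $\varphi(\fX)=\lambda$. Each such state vanishes on $\mathfrak D_i$. By Cauchy--Schwarz, it vanishes on all left and right multiples of $\mathfrak D_i$.

If $\varphi(\fp_1)=0$, then $\varphi(\fp_2)=1$, and so $0=\varphi(\mathfrak D_2)=\langle\Omega_2,\mathfrak D_2\Omega_2\rangle$. Then $\Omega_2$ is an eigenvector of $\fm_2$, and $\mu_2$ is a point mass, which is excluded. Thus $a:=\min_{\varphi\in\mathcal F}\varphi(\fp_1)>0$.

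For large $s$, put $\mathfrak F=(s-\fm_1)^{-1}$, $\mathfrak E=\omega_1-\fm_1$ and $\delta=s-\omega_1$. Then
\[
\mathfrak F=\delta^{-1}-\delta^{-2}\mathfrak E+\delta^{-2}\mathfrak E\mathfrak F\mathfrak E.
\]
For $\varphi\in\mathcal F$, we may replace each $\mathfrak E$ here by $z\fp_1$. Also $\fp_1\mathfrak F\fp_1=g_{\mu_1}(s)\fp_1$, and $z\,g_{\mu_1}(s)<1$ for large $s$. The function $\lmax$ is the support function of the state space, so
\begin{equation}\label{eq:derivative}
\frac d{d\epsilon}\Big|_{\epsilon=0^+}\lmax(\fX+\epsilon\mathfrak F)=\max_{\varphi\in\mathcal F}\varphi(\mathfrak F)=\frac1{s-\omega_1}-\frac{za\,\big(1-z\,g_{\mu_1}(s)\big)}{(s-\omega_1)^2}.
\end{equation}

On the other hand, $\lmax(\fX+\epsilon\mathfrak F)<c$ if and only if
\[
\begin{bmatrix}\fm_1+\fm_2-c&\sqrt\epsilon\\ \sqrt\epsilon&\fm_1-s\end{bmatrix}\prec0.
\]
This says that $\Lambda<0$ at certain real $2\times2$ coefficients. So the left side of \eqref{eq:derivative} is a semialgebraic function of $s$. The numbers $z$, $a$ and $\omega_1$ do not depend on $s$, and $za>0$. Hence $g_{\mu_1}$ is semialgebraic on a half-line. It satisfies a nontrivial polynomial equation there, and everywhere by analytic continuation.
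\end{proof}

\end{document}
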